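\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\title[Gravitating vortices by minimization]{Gravitating vortices, direct minimization,\\ and the K\"ahler--Yang--Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

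\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada for the K\"ahler--Yang--Mills equations on the product of a compact Riemann surface with the projective line. In genus zero, the solution in each admissible K\"ahler class is obtained by minimizing an explicit functional, whose coercivity comes down to the Hilbert--Mumford inequality for a divisor. This replaces both Yang's theorem on cosmic strings and the continuity method that was needed to prescribe the volume.
\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\tableofcontents

\section{Introduction}\label{sec:intro}

The K\"ahler--Yang--Mills equations of \cite{AGG} couple a K\"ahler metric on a compact complex manifold $X$ to a hermitian metric $H$ on a holomorphic vector bundle $E\to X$. They read
\begin{equation}\label{eq:KYM}
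\begin{split}
i\Lambda F_H&=\lambda\Id,\\
S-\alpha\Lambda^2\tr F_H\wedge F_H&=c_X,
\end{split}
\end{equation}
where $S$ is the scalar curvature, $F_H$ is the Chern curvature, $\alpha\in\RR$ is a coupling constant, and $\lambda,c_X$ are constants determined by integration.

\'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada \cite{AGG2} studied these equations in the following situation, which goes back to \cite{GP}. Let $\Sigma$ be a compact connected Riemann surface, $L$ a holomorphic line bundle of degree $N$ on $\Sigma$, and $\phi\in H^0(L)$. On $X=\Sigma\times\PP^1$, the section $\phi$ defines a class in $H^1(X,L\otimes\cO_{\PP^1}(-2))\cong H^0(L)$, and so an extension
\[
0\longrightarrow L\longrightarrow E\longrightarrow\cO_{\PP^1}(2)\longrightarrow0.
\]
Fix $\tau>0$ and a K\"ahler form $\omega_\Sigma$ of volume $V$ on $\Sigma$. Put $\omega_\tau=\omega_\Sigma+\frac4\tau\omega_{FS}$, where $\omega_{FS}$ is the Fubini--Study form of volume $2\pi$. The purpose of this paper is to give an elementary proof of their main result \cite[Theorem 1.1]{AGG2}, in the following form.

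\begin{theorem}\label{th:main}
Let $\phi\neq0$ have divisor $D=\sum_jn_jp_j$, and assume
\begin{equation}\label{eq:adm}
0<N<\frac{\tau V}{4\pi}.
\end{equation}
Then \eqref{eq:KYM} has a solution on $(X,E)$ with K\"ahler class $[\omega_\tau]$ in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] $g(\Sigma)\geqslant1$ and $|\alpha|<\epsilon$, where $\epsilon>0$ depends on $\Sigma,L,\phi,\tau,V$.
\item[\textup{(2)}] $g(\Sigma)=0$, the divisor $D$ is GIT polystable for the action of $\SL(2,\CC)$, and $0<\alpha\tau N\leqslant2$.
\end{enumerate}
\end{theorem}

In \cite{AGG2}, part (2) is stated for $\alpha\tau N=1$. The wider range costs one use of the Cauchy--Schwarz inequality, and it covers that statement in both of the normalizations discussed in Remark~\ref{rem:norm}.

As in \cite{AGG2}, the problem reduces to the gravitating vortex equations on $\Sigma$. Part (1) is proved there by the Implicit Function Theorem, with a separate moment map argument for genus one. We also use the Implicit Function Theorem, but we build the volume constraint into the equations. The linearization is then triangular and invertible in every positive genus.

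The main difficulty lies in part (2). In \cite{AGG2} it is deduced from Yang's work on the Einstein--Bogomol'nyi equations, which treats stable divisors by regularization and a priori estimates \cite{Yang1}, and strictly polystable ones by an ordinary differential equation \cite{Yang2}. For stable divisors, neither Yang's construction nor its refinement by Han and Sohn \cite{HS} prescribes the volume. Garcia-Fernandez, Pingali and Yao \cite{GPY} pointed this out, and proved existence for all volumes satisfying \eqref{eq:adm} and all couplings in our range. Theirs is the closest earlier work. They run a continuity method from Yang's solutions, using curvature estimates, Cheeger--Gromov compactness, and an obstruction theorem to identify the limiting divisor. A variational theory, based on a non-local K-energy and pluripotential theory, was developed in \cite{AGGPY}. It gives uniqueness results, the necessity of polystability, and existence results in positive genus.

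We prove part (2) by minimizing the functional \eqref{eq:I}, in which the volume appears as a parameter. The inequality $t\geqslant s\log t$, for $t>0$ and $0\leqslant s\leqslant1$, bounds its nonlinear term by an exponential integral with a weight that is singular along $D$. A weighted Moser--Trudinger inequality controls this integral, and comparing constants gives exactly the condition $n_j<N/2$. In the strictly polystable case, where equality holds, we gain a factor of two by working with even functions on the sphere.

The weighted inequality is of a known type, due to Moser \cite{Moser1,Moser2} and Troyanov \cite{Troyanov}, and the restriction to even functions is Moser's device for prescribing Gauss curvature \cite{Moser2}. We do not need its borderline case, so we can prove it in a few lines from Jensen's inequality. To our knowledge, the functional \eqref{eq:I} and the proof of its coercivity are new. No existence theorem for vortices or cosmic strings is assumed.

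\section{Conventions for the K\"ahler--Yang--Mills equations}\label{sec:conv}

We write $\Lambda$ for the adjoint of the Lefschetz operator and $S$ for the contraction of the Ricci form, so that $S$ is the Gauss curvature on a Riemann surface. The Laplacian $\Delta_\omega=2i\Lambda_\omega\dbar\partial$ is non-negative. On a product of two Riemann surfaces with K\"ahler form $\omega+\omega'$, we have
\begin{equation}\label{eq:Lambda2}
\Lambda^2(\omega\wedge\omega')=\Lambda(\omega+\omega')=2.
\end{equation}
Pull-backs to the product are omitted. We put $\chi=\chi(\Sigma)$, and assume $\phi\neq0$ and \eqref{eq:adm} throughout.

Besides linear elliptic theory, the Poincar\'e inequality and the Sobolev and Rellich theorems, we use Trudinger's embedding in its qualitative form \cite[Ch.~2]{Aubin}: on a compact surface, $f\mapsto e^f$ sends bounded subsets of $W^{1,2}$ to bounded subsets of $L^p$, for every $p<\infty$.

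\section{Gravitating vortices and dimensional reduction}\label{sec:red}

This section derives the equations on $\Sigma$. The ansatz is that of \cite{GP,AGG2}, and we include the computation in full.

\begin{definition}
A \emph{gravitating vortex} is a pair consisting of a K\"ahler form $\omega$ on $\Sigma$ and a hermitian metric $h$ on $L$ such that, for some constant $c$,
\begin{equation}\label{eq:GV}
\begin{split}
i\Lambda_\omega F_h+\tfrac12(|\phi|_h^2-\tau)&=0,\\
S_\omega+\tfrac\alpha2(\Delta_\omega+\tau)(|\phi|_h^2-\tau)&=c.
\end{split}
\end{equation}
Its \emph{volume} is $\int_\Sigma\omega$.
\end{definition}

\begin{proposition}\label{prop:red}
A gravitating vortex of volume $V$ determines a solution of \eqref{eq:KYM} on $(X,E)$ with K\"ahler class $[\omega_\tau]$.
\end{proposition}

\begin{proof}
Put $\omega'=\frac4\tau\omega_{FS}$ and give $X$ the K\"ahler form $\omega+\omega'\in[\omega_\tau]$. Regard $\omega_{FS}$ as a $(0,1)$-form $\eta$ with values in $K_{\PP^1}=\cO_{\PP^1}(-2)$. This form is parallel and its class spans $H^1(\cO_{\PP^1}(-2))$. Hence $E$ is isomorphic to the smooth bundle $L\oplus\cO_{\PP^1}(2)$ with Dolbeault operator
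\[
\begin{pmatrix}\dbar&B\\0&\dbar\end{pmatrix},\qquad B=\phi\otimes\eta.
\]
Let $h'$ be the constant multiple of the Fubini--Study metric on $\cO_{\PP^1}(2)$ for which $i\eta^*\wedge\eta=\frac14\omega'$. Its curvature is $iF_{h'}=\frac\tau2\omega'$. Write $P=|\phi|_h^2$ and let $\hat P$ be its average with respect to $\omega$. Choose $f\in C^\infty(\Sigma)$ with
\[
\gamma:=i\dbar\partial f=\tfrac14(P-\hat P)\,\omega,
\]
and set $H=e^f(h\oplus h')$.

The Chern connection of $H$ has off-diagonal entries $B$ and $-B^*$. Since $iB^*\wedge B=-iB\wedge B^*=\frac14P\omega'$, the entries of $F_H$ are
\begin{align*}
iF_{11}&=iF_h+\gamma+\tfrac14P\omega',&F_{12}&=\nabla\phi\wedge\eta,\\
iF_{22}&=\gamma+\left(\tfrac\tau2-\tfrac14P\right)\omega',&F_{21}&=-\nabla\phi^*\wedge\eta^*,
\end{align*}
where $\nabla$ is the Chern connection of $h$. The forms $F_{12}$ and $F_{21}$ are products of a $1$-form on $\Sigma$ and a $1$-form on $\PP^1$, so $\Lambda$ annihilates them. The first equation in \eqref{eq:GV} now gives $i\Lambda F_H=(\frac\tau2-\frac14\hat P)\Id$.

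As $\phi$ is holomorphic, $i\dbar\partial P=P\,iF_h-i\nabla\phi\wedge\nabla\phi^*$. Therefore
\begin{align*}
-\tr F_H\wedge F_H&=(iF_{11})^2+(iF_{22})^2-2F_{12}\wedge F_{21}\\
&=\left(\tfrac12P(iF_h+\gamma)+(\tau-\tfrac12P)\gamma-\tfrac i2\nabla\phi\wedge\nabla\phi^*\right)\wedge\omega'\\
&=\left(\tfrac i2\dbar\partial P+\tau\gamma\right)\wedge\omega'\\
&=\tfrac14(\Delta_\omega+\tau)(P-\hat P)\,\omega\wedge\omega'.
\end{align*}
By \eqref{eq:Lambda2},
\[
S-\alpha\Lambda^2\tr F_H\wedge F_H=S_\omega+\tfrac\tau2+\tfrac\alpha2(\Delta_\omega+\tau)(P-\hat P),
\]
which is constant by the second equation in \eqref{eq:GV}.
\end{proof}

\begin{remark}\label{rem:norm}
In \cite{AGG2,GPY} the coefficient $\alpha/2$ in \eqref{eq:GV} is written $\alpha$, which amounts to doubling $\Lambda^2$ in \eqref{eq:KYM}. In our notation $c=2\pi(\chi-\alpha\tau N)/V$. Thus the hypothesis $\alpha\tau N=1$ of \cite{AGG2} is the midpoint of the range in Theorem~\ref{th:main}(2) if it is read with \eqref{eq:Lambda2}. It is the right endpoint if it is read as the Einstein--Bogomol'nyi condition $c=0$. Both cases are proved below.
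\end{remark}

\section{Solutions for weak coupling}\label{sec:weak}

The goal of this section is the following result. Together with Proposition~\ref{prop:red}, it proves Theorem~\ref{th:main}(1).

\begin{theorem}\label{th:weak}
If $g(\Sigma)\geqslant1$, there is a gravitating vortex of volume $V$ for every sufficiently small $|\alpha|$.
\end{theorem}

\subsection{Equations of mean field type}

Here the genus is arbitrary. Following \cite{Bradlow,Yang1,AGG2}, we rescale fixed background metrics conformally. Let $\omega_0$ be a K\"ahler form of volume one and constant curvature $2\pi\chi$, and let $h_0$ be a metric on $L$ with $iF_{h_0}=2\pi N\omega_0$. From now on $\Delta$, $|\phi|$, all integrals and the $L^2$ norm $\|\cdot\|$ refer to $\omega_0$ and $h_0$, and $\bar f=\int f$. Set
\[
a=\alpha\tau,\qquad\theta=\frac{4\pi N}{\tau V},\qquad\kappa=4\pi(\chi-aN).
\]
Condition \eqref{eq:adm} says that $0<\theta<1$. For real functions $w,\psi$ on $\Sigma$, write
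\[
\Phi=e^w|\phi|^2,\qquad\rho=\frac{e^{\psi+a(w-\Phi)}}{\int e^{\psi+a(w-\Phi)}},
\]
and consider the system
\begin{equation}\label{eq:MF}
\begin{split}
\Delta w&=\tau V\big((1-\Phi)\rho-\theta\big),\\
\Delta\psi&=\kappa(\rho-1).
\end{split}
\end{equation}

\begin{lemma}\label{lem:MF}
Let $(w,\psi)$ be a solution of \eqref{eq:MF} of class $C^{2,1/2}$ or, if $a\geqslant0$, a weak solution of class $W^{1,2}$. Then $w$ and $\psi$ are smooth, and $\omega=V\rho\,\omega_0$, $h=\tau e^wh_0$ form a gravitating vortex of volume $V$.
\end{lemma}

\begin{proof}
In the second case $e^{-a\Phi}\leqslant1$, so $\Phi$ and $\rho$ lie in $L^p$ for all $p<\infty$. Hence $w,\psi\in W^{2,2}\subset C^{0,1/2}$. In both cases, smoothness follows by iterating Schauder regularity.

The volume is $V$ because $\int\rho=1$. We have $|\phi|_h^2=\tau\Phi$ and
\[
2V\rho\,i\Lambda_\omega F_h=4\pi N+\Delta w=\tau V\rho(1-\Phi),
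\]
which is the first equation in \eqref{eq:GV}. Moreover,
\begin{align*}
2V\rho\,S_\omega=4\pi\chi+\Delta\log\rho
&=\kappa\rho+a(4\pi N+\Delta w)-a\Delta\Phi\\
&=\kappa\rho-aV\rho\,(\Delta_\omega+\tau)(\Phi-1),
\end{align*}
which is the second, with $c=\kappa/2V$.
\end{proof}

Our lower bounds all start from the inequality $\Phi\geqslant(1-\sigma)\log\Phi$. Away from the zeros of $\phi$, it reads
\begin{equation}\label{eq:key}
w-\Phi\leqslant\sigma w-(1-\sigma)\log|\phi|^2\qquad(0\leqslant\sigma\leqslant1).
\end{equation}

\subsection{Deformation from zero coupling}

For $a=0$ and $\psi=0$, the system \eqref{eq:MF} is the vortex equation. Its solvability is classical \cite{KW,Noguchi,Bradlow,GP}. We include a variational argument for it (cf.\ \cite[Appendix A]{AGGPY}), which is also a model for Section~\ref{sec:sphere}.

\begin{proof}[Proof of Theorem \ref{th:weak}]
On $W^{1,2}(\Sigma)$ consider
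\[
\cI_0(w)=\frac{\|dw\|^2}{2\tau V}+\theta\bar w-\int(w-\Phi).
\]
Since $\log|\phi|$ is integrable, \eqref{eq:key} with $\sigma=0$ and $\sigma=1$ gives
\[
\cI_0(w)\geqslant\frac{\|dw\|^2}{2\tau V}+\min(\theta,1-\theta)\,|\bar w|-C.
\]
So a minimizing sequence is bounded, and a subsequence converges weakly in $W^{1,2}$ and almost everywhere. By Fatou's lemma its limit $w_0$ is a minimum. The Euler--Lagrange equation says that $(w_0,0)$ solves \eqref{eq:MF} with $a=0$, so $w_0$ is smooth by Lemma~\ref{lem:MF}.

Subtracting the right-hand sides of \eqref{eq:MF} from the left-hand sides defines a smooth map of $(a,w,\psi)$,
\[
\RR\times C^{2,1/2}\times C^{2,1/2}_0\longrightarrow C^{0,1/2}\times C^{0,1/2}_0,
\]
where the subscript $0$ denotes functions of mean zero. At $(0,w_0,0)$ we have $\rho=1$, and the derivative of $\rho$ in the direction $(\dot w,\dot\psi)$ is $\dot\psi$. With $\Phi_0=e^{w_0}|\phi|^2$, the derivative of the map in $(w,\psi)$ is thus
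\[
\begin{pmatrix}\Delta+\tau V\Phi_0&-\tau V(1-\Phi_0)\\0&\Delta-4\pi\chi\end{pmatrix}.
\]
The first diagonal entry is invertible because $\Phi_0$ is non-negative and not identically zero. The second is invertible on functions of mean zero because $\chi\leqslant0$. The Implicit Function Theorem and Lemma~\ref{lem:MF} finish the proof.
\end{proof}

\section{Polystable divisors and solutions on the sphere}\label{sec:sphere}

We now take $\Sigma=\PP^1$. Together with Proposition~\ref{prop:red}, the next result proves Theorem~\ref{th:main}(2).

\begin{theorem}\label{th:sphere}
If $D$ is polystable and $0<aN\leqslant2$, there is a gravitating vortex of volume $V$.
\end{theorem}

\subsection{Polystability and a Moser--Trudinger inequality}

Polystability of $D$ means that the $\SL(2,\CC)$-orbit of the binary form $\phi$ is closed. With $n=\max_jn_j$, it leaves two possibilities \cite[Ch.~4, Proposition 4.1]{MFK}:
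\begin{enumerate}
\item[(i)] $n<N/2$;
\item[(ii)] $D=\frac N2(p_1+p_2)$ with $p_1\neq p_2$.
\end{enumerate}
Indeed, if $n\geqslant N/2$, then $\phi=\sum_{j\geqslant N/2}c_jx_0^jx_1^{N-j}$ in suitable coordinates. As $t\to0$, the form $\phi(tx_0,t^{-1}x_1)$ tends to $c_{N/2}(x_0x_1)^{N/2}$, or to zero if $N$ is odd. This limit lies in the orbit of $\phi$, which forces (ii).

Identify $\Sigma$ conformally with the unit sphere $S^2\subset\RR^3$, in such a way that $p_2=-p_1$ in case (ii). Let $\omega_0$ be the round area form divided by $4\pi$. Then $|\phi|(y)$ is a constant multiple of $\prod_j|y-p_j|^{n_j}$.

In case (i), put $m=1$ and $\cW=W^{1,2}(S^2)$. In case (ii), put $m=2$ and let $\cW\subset W^{1,2}(S^2)$ be the subspace of even functions, those with $f(-y)=f(y)$; note that $|\phi|$ is then even. In both cases,
\begin{equation}\label{eq:HM}
0<1-\tfrac N2b<m(1-nb)\qquad\text{whenever }0<b<\tfrac2N.
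\end{equation}
This inequality is the only way in which polystability enters the estimates.

The proof of the next lemma combines two known ideas. One is to apply Jensen's inequality to a Green kernel, as in \cite{BM}. The other is the duality between energy and entropy, as in \cite{CL,Berman}.

\begin{lemma}\label{lem:MT}
Let $b\geqslant0$ and $0<\beta<m(1-nb)$. There is a constant $C$ such that
\[
\log\int|\phi|^{-2b}e^f\leqslant\bar f+\frac{\|df\|^2}{16\pi\beta}+C\qquad\text{for all }f\in\cW.
\]
\end{lemma}

\begin{proof}
Define a kernel $K\geqslant1$ on $S^2\times S^2$ by
\[
K(x,y)=\frac4{|x-y|^2}\quad(m=1),\qquad K(x,y)=\frac4{|x-y|\,|x+y|}\quad(m=2).
\]
Let $r(y)$ be the Euclidean distance from $y$ to the finite set formed by $x$, $-x$ and the points $p_j$. Then $K(x,y)\leqslant Cr(y)^{-2/m}$ and $|\phi|(y)\geqslant r(y)^n/C$, with $C$ independent of $x$ and $y$. The exponent $s=2(\beta/m+nb)$ is less than $2$. Also, $r(y)^{-s}$ is at most the sum of $|y-q|^{-s}$ over the points $q$ of the finite set. Hence
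\[
M:=\sup_x\int K(x,\cdot)^\beta\,|\phi|^{-2b}<\infty.
\]

By Fatou's lemma, it suffices to prove the inequality for smooth $f\in\cW$ and for the smooth weight $k=(|\phi|^2+\varepsilon)^{-b}$ in place of $|\phi|^{-2b}$, with a constant independent of $\varepsilon>0$. Put
\[
Z=\int ke^f,\qquad\mu=\frac{ke^f}Z,\qquad\xi(x)=\frac1{4\pi}\int\mu\log K(x,\cdot)\geqslant0.
\]
Up to an additive constant, the Green function of $\Delta$ is $-\frac1{2\pi}\log|x-y|$. Since $\int\mu=1$, and $\mu$ is even when $m=2$, it follows that $\Delta\xi=\mu-1$. In particular,
\[
\int\xi\mu=\bar\xi+\|d\xi\|^2\geqslant\|d\xi\|^2,\qquad\int f\mu=\bar f+\int\langle df,d\xi\rangle.
\]
For every $x$, Jensen's inequality for the probability density $\mu$ gives
\[
4\pi\beta\,\xi(x)+\log Z-\int f\mu=\int\mu\log\frac{K(x,\cdot)^\beta k}{\mu}\leqslant\log M.
\]
Integrating in $x$ against $\mu$, we obtain
\[
\log Z\leqslant\bar f+\|df\|\,\|d\xi\|-4\pi\beta\|d\xi\|^2+\log M\leqslant\bar f+\frac{\|df\|^2}{16\pi\beta}+\log M.\qedhere
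\]
\end{proof}

\subsection{Existence by minimization}

Assume $0<aN\leqslant2$, so that $\kappa=8\pi-4\pi aN\geqslant0$. For $w,u\in\cW$ with $\bar u=0$, define
\[
Q(w,u)=\frac a{\tau V}\|dw\|^2+\|du\|^2
\]
and
\begin{equation}\label{eq:I}
\cI(w,u)=\tfrac12Q(w,u)+a\theta\bar w-\log\int e^{\sqrt\kappa\,u+a(w-\Phi)}.
\end{equation}
This is finite, because the integrand is positive and at most $e^{\sqrt\kappa\,u+aw}$.

\begin{proposition}\label{prop:coercive}
There are constants $\nu,C>0$ such that $\cI\geqslant\nu\,(Q+|\bar w|)-C$.
\end{proposition}

\begin{proof}
For $0<\sigma<1$, put
\[
f=\sqrt\kappa\,u+a\sigma w,\qquad b_\sigma=a(1-\sigma),\qquad A_\sigma=\frac{\kappa+a\tau V\sigma^2}{8\pi}.
\]
By \eqref{eq:key}, the integrand in \eqref{eq:I} is at most $|\phi|^{-2b_\sigma}e^f$. By the Cauchy--Schwarz inequality, $\|df\|^2\leqslant8\pi A_\sigma Q$. So Lemma~\ref{lem:MT} gives
\begin{equation}\label{eq:lower}
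\cI\geqslant\frac12\Big(1-\frac{A_\sigma}\beta\Big)Q+a(\theta-\sigma)\bar w-C_{\sigma,\beta}
\end{equation}
whenever $0<\beta<m(1-nb_\sigma)$.

At $\sigma=\theta$ we have $0<b_\theta<2/N$. Since $\tau V\theta=4\pi N$,
\[
A_\theta=1-\tfrac12aN+\tfrac12aN\theta=1-\tfrac N2b_\theta.
\]
By \eqref{eq:HM}, we can therefore choose $\beta>0$ such that
\[
A_\sigma<\beta<m(1-nb_\sigma)
\]
holds at $\sigma=\theta$. By continuity, it also holds at $\sigma=\theta\pm\delta\in(0,1)$ for some $\delta>0$. For both values, the coefficient of $Q$ in \eqref{eq:lower} is positive. Taking $\sigma=\theta-\delta$ if $\bar w\geqslant0$, and $\sigma=\theta+\delta$ otherwise, makes the second term equal to $a\delta|\bar w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
By Proposition~\ref{prop:coercive} and the Poincar\'e inequality, a minimizing sequence for $\cI$ is bounded in $\cW\times\cW$. Pass to a subsequence that converges weakly and almost everywhere to a pair $(w,u)$. The integrands in \eqref{eq:I} converge almost everywhere, and they are bounded in $L^2$ by Trudinger's embedding. Hence their integrals converge. Since $Q$ is weakly lower semicontinuous, $(w,u)$ is a minimum.

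Put $\psi=\sqrt\kappa\,u$, and vary $w$ and $u$ by smooth functions in $\cW$, the second of mean zero. Differentiation under the integral is justified because $(1+\Phi)e^{\psi+aw}$ is integrable. We find that the distributions
\[
\frac{\Delta w}{\tau V}+\theta-(1-\Phi)\rho\qquad\text{and}\qquad\Delta u-\sqrt\kappa\,(\rho-1)
\]
annihilate every smooth function in $\cW$; for the second, note that it annihilates constants because $\int\rho=1$. In case (ii) both distributions are even, so they also annihilate odd functions. Thus they vanish in either case. Multiplying the second by $\sqrt\kappa$, we see that $(w,\psi)$ is a weak solution of \eqref{eq:MF}. Lemma~\ref{lem:MF} now provides the gravitating vortex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'ia-Prada, \emph{Coupled equations for K\"ahler metrics and Yang--Mills connections}, Geom. Topol. \textbf{17} (2013), 2731--2812.

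\bibitem{AGG2} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'ia-Prada, \emph{Gravitating vortices, cosmic strings, and the K\"ahler--Yang--Mills equations}, Comm. Math. Phys. \textbf{351} (2017), 361--385; arXiv:1510.03810.

\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali and C.-J. Yao, \emph{Gravitating vortices and symplectic reduction by stages}, arXiv:2406.03639.

\bibitem{Aubin} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.

\bibitem{Berman} R. J. Berman, \emph{A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics}, Adv. Math. \textbf{248} (2013), 1254--1297; arXiv:1011.3976.

\bibitem{Bradlow} S. B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

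\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

\bibitem{GPY} M. Garcia-Fernandez, V. P. Pingali and C.-J. Yao, \emph{Gravitating vortices with positive curvature}, Adv. Math. \textbf{388} (2021), 107851; arXiv:1911.09616.

\bibitem{GP} O. Garc\'ia-Prada, \emph{Invariant connections and vortices}, Comm. Math. Phys. \textbf{156} (1993), 527--546.

\bibitem{HS} J. Han and J. Sohn, \emph{On the self-dual Einstein--Maxwell--Higgs equation on compact surfaces}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 819--839.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

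\bibitem{Moser1} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Moser2} J. Moser, \emph{On a nonlinear problem in differential geometry}, in Dynamical Systems (Salvador, 1971), Academic Press, 1973, 273--280.

\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, 1994.

\bibitem{Noguchi} M. Noguchi, \emph{Yang--Mills--Higgs theory on a compact Riemann surface}, J. Math. Phys. \textbf{28} (1987), 2343--2346.

\bibitem{Troyanov} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. \textbf{324} (1991), 793--821.

\bibitem{Yang1} Y. Yang, \emph{Prescribing topological defects for the coupled Einstein and Abelian Higgs equations}, Comm. Math. Phys. \textbf{170} (1995), 541--582.

\bibitem{Yang2} Y. Yang, \emph{Static cosmic strings on $S^2$ and criticality}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 581--591.

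\end{thebibliography}

\end{document}
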